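# On the Typical and Average Growth Rates of the Weight Distribution of Irregular Doubly-Generalized LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flanagan, Paolini, Chiani and Fossorier found the leading terms of the growth rate $G(\alpha)$ of the expected number of codewords of small weight $\alpha n$ in a doubly-generalized LDPC (D-GLDPC) ensemble. Their result is strengthened here in two ways. First, for every ensemble it is completed to a convergent expansion in fractional powers of $\alpha$, which also decides good growth rate behavior on the stability boundary. Second, the expectation is removed. For every ensemble beyond that boundary, almost every code is shown to have growth rate $G(\alpha)-\kappa\alpha^2+O(\alpha^{2+c})$, with $c>0$ and an explicit $\kappa\ge0$. The ensemble average therefore describes individual codes at all orders below $\alpha^2$, and in general no further. In particular, $\kappa>0$ for every irregular LDPC ensemble with $\lambda'(0)\rho'(1)>1$.

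## I. Introduction

The growth rate of the expected weight distribution has been a basic tool for low-density parity-check (LDPC) codes since Gallager [3]. For irregular ensembles, Di, Richardson and Urbanke [4] showed that its slope at the origin is $\log(\lambda'(0)\rho'(1))$. Tillich [5] treated ensembles with generalized check nodes (CNs).

In a D-GLDPC code, both the CNs and the variable nodes (VNs) carry arbitrary linear codes. For these ensembles, Flanagan, Paolini, Chiani and Fossorier [1, Theorem 4.1] proved that
$$G(\alpha)=\frac T\psi\,\alpha\log\alpha+G_1\alpha+O(\alpha^\xi),\tag{1}$$
with the parameters recalled in Section III. They later expressed $G(\alpha)$ for all $\alpha$ through a system of four equations [2], from which they recovered (1) with error $o(\alpha)$.

These results concern expectations. A negative value of $G$ applies to almost every code, by Markov's inequality. A positive value is only an upper bound, since rare codes may dominate the average. For regular LDPC ensembles, second moment lower bounds were given by Rathi [6] and by Barak and Burshtein [7]. For irregular ensembles, the statistical physics calculation of Di, Montanari and Urbanke [8] indicates that typical and average behavior can differ. Marinari and Semerjian [9] reached the same conclusion for long circuits in random graphs, and computed two derivatives of the typical entropy at the origin by the nonrigorous cavity method. They also pointed out the obstacle to a proof: the second moment should be exponentially larger than the square of the first.

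In this paper (1) is extended to all orders, and the growth rate of a typical code is determined through order $\alpha^2$. The second moment is corrected by an exponential weight that counts short paths in the Tanner graph. This adapts the small subgraph conditioning of Robinson and Wormald [10] and the weighted second moment of Achlioptas and Peres [11]. The resulting small probability is amplified by concentration, an idea due to Frieze [12], here using Talagrand's inequality [13]. That step produces words violating a few constraints, which are then repaired.

Sections II and III fix the ensemble and the notation. Section IV states the results, Section V proves them, and Section VI concludes. Two lemmas are proved in the appendices.

## II. The Irregular D-GLDPC Ensemble

The ensemble is that of [1]. There are finite sets $I_v$ and $I_c$ of VN and CN types. Each type has a nonzero binary linear local code of minimum distance at least $2$, and each VN type has a fixed generator matrix of full rank. There are $n$ VNs, and $\delta_tn$ nodes of each type $t\in I_v\cup I_c$, where $\delta_t>0$ is fixed.

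A node has one *socket* for each coordinate of its local code. Each side has $dn$ sockets, where $d=1/\int\lambda$ in the usual notation. The Tanner graph is a uniformly random bijection $\pi$ from the VN sockets to the CN sockets.

For a local codeword $w$, identified with its support, $|w|$ is its Hamming weight. At a VN, $i(w)$ is the weight of the input word that generates $w$.

**Definition 2.1.** A *configuration* assigns a local codeword to every node. Its *weight* is the sum of $i(w)$ over the VNs. It is *valid* for $\pi$ if the two sockets of every edge carry the same bit.

The valid configurations are the D-GLDPC codewords. Let $N_m$ and $N_{\le m}$ count those of weight $m$ and of weight at most $m$. The growth rate is
$$G(\alpha)=\lim_{n\to\infty}\frac1n\log\mathbb E N_{\alpha n},$$
taken along those $n$ for which the expectation is positive. The ensemble has *good growth rate behavior* if $G<0$ on some interval $(0,\alpha_0)$, and *bad* behavior otherwise.

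## III. Further Definitions and Notation

The local enumerators are
$$A^{(t)}(z)=\sum_wz^{|w|}=\sum_jA^{(t)}_jz^j,\qquad B^{(t)}(x,y)=\sum_wx^{i(w)}y^{|w|}=\sum_{i,j}B^{(t)}_{i,j}x^iy^j$$
for $t\in I_c$ and $t\in I_v$ respectively. Let $r$ and $p$ be the smallest CN and VN minimum distances. As in [1], put
$$\psi=\frac r{r-1},\qquad C=\frac rd\sum_{t\in I_c}\delta_tA_r^{(t)},\qquad T=\min_w\frac{|w|-\psi}{i(w)},$$
where $w$ ranges over the nonzero VN words. Then $T\ge0$, with equality exactly when $r=p=2$.

Give a nonzero VN word the *order* $(|w|-Ti(w))/\psi$, and a nonzero CN word the order $|w|/r$. All orders are at least $1$. Let $\xi$ be the minimum of $2$ and the orders exceeding $1$; this is the exponent in (1). Write $A^{(t)}_{[a]}$ and $B^{(t)}_{[a]}$ for the parts of the enumerators formed by words of order $a$.

Put $U(\zeta)=\sum_{I_v}\delta_tB^{(t)}_{[1]}(\zeta,1)$, and let $\zeta_0$ be the unique positive root of
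$$\psi U(\zeta)+T\zeta U'(\zeta)=dC^{-1/(r-1)}.\tag{2}$$
Define
$$y_0=(\zeta_0U'(\zeta_0))^{-1/\psi},\quad z_0=(y_0/C)^{1/(r-1)},\quad x_0=\zeta_0y_0^{-T},\quad G_1=-\frac T\psi-\log x_0 .$$
With all polynomials evaluated at $(x_0,y_0,z_0)$, define
$$G_\xi=\sum_{I_v}\delta_tB^{(t)}_{[\xi]}+\sum_{I_c}\delta_tA^{(t)}_{[\xi]}+\frac{\mathbf 1_{\xi=2}}2\Big(dy_0^2z_0^2-\sum_{I_v}\delta_t\big(B^{(t)}_{[1]}\big)^2-\sum_{I_c}\delta_t\big(A^{(t)}_{[1]}\big)^2\Big).\tag{3}$$

Now suppose $r=p=2$. Put
$$P(x)=\frac2d\sum_{t\in I_v}\delta_t\sum_iB^{(t)}_{i,2}x^i,\qquad V=P(1).$$
Then $x_0=P^{-1}(1/C)$, and $x_0<1$ exactly when $CV>1$.

For a local codeword $w=\{\sigma,\sigma'\}$, set $k(w)=k(\sigma,\sigma')=Cx_0^{i(w)}$ at a VN, and $k(w)=k(\sigma,\sigma')=1/C$ at a CN. Set $k=0$ on all other pairs of sockets. The function
$$g(\sigma)=\sum_{\sigma'}k(\sigma,\sigma')-1$$
has mean zero over the sockets of each side. Let $v_V$ and $v_C$ be the means of $g^2$ on the two sides. The corresponding means of $\sum_{\sigma'}k(\sigma,\sigma')^2$ are $\theta_V=C^2P(x_0^2)$ and $\theta_C=1/C$. If $CV>1$, then
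$$\theta:=\theta_V\theta_C=CP(x_0^2)<CP(x_0)=1,$$
and we define
$$Q=\frac{2v_Vv_C+\theta_Cv_V^2+\theta_Vv_C^2}{2(1-\theta)},\qquad \kappa=\frac{2Q}{d\,(Cx_0P'(x_0))^2}.\tag{4}$$

Unless stated otherwise, implied constants depend only on the ensemble, and estimates hold for small fixed $\alpha$ and $n\ge n_0(\alpha)$. "With high probability" means with probability tending to $1$ as $n\to\infty$.

## IV. Average and Typical Growth Rates

**Theorem 4.1.** *For every D-GLDPC ensemble there are an integer $N\ge1$ and a function $\Phi$, analytic at $0$, such that for all small $\alpha>0$*
$$G(\alpha)=\frac T\psi\alpha\log\alpha+\alpha\,\Phi(\alpha^{1/N})=\frac T\psi\alpha\log\alpha+G_1\alpha+G_\xi\alpha^\xi+O(\alpha^{\xi+1/N}).$$
*If $\xi<2$, then $G_\xi>0$, so the error exponent in (1) is exact. If $r=p=2$, one may take $N=2$.*

The next theorem is the main result.

**Theorem 4.2.** *Let $r=p=2$ and $CV>1$. There are $c,K,\alpha_0>0$ such that, for each $\alpha\in(0,\alpha_0)$, with high probability*
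$$\Big|\frac1n\log N_{\le\alpha n}-\big(G(\alpha)-\kappa\alpha^2\big)\Big|\le K\alpha^{2+c}.$$

Here $G$ is increasing near $0$, so it is also the growth rate of $\mathbb EN_{\le\alpha n}$. Since $\xi\le2$, formula (1) holds for almost every code, with its original error term. If instead $T>0$ or $CV<1$, then $G<0$ near $0$, and almost no code has a word of any fixed small relative weight.

**Corollary 4.3.** *Consider an LDPC ensemble with all degrees at least $2$ and $\lambda_2\rho'(1)>1$, where $\lambda_2=\lambda'(0)$. Then*
$$\kappa=\Big(\int\lambda\Big)\frac{2v_Vv_C+v_V^2/\rho'(1)+v_C^2/\lambda_2}{1-1/(\lambda_2\rho'(1))},\qquad v_V=\frac1{\lambda_2}-1,\quad v_C=\frac{\rho''(1)+\rho'(1)}{\rho'(1)^2}-1 .$$
*Unless the ensemble is regular, for each small $\alpha$ almost every code has exponentially fewer words of weight at most $\alpha n$ than the average.*

*Proof.* Substitute $P(x)=\lambda_2x$ and $C=\rho'(1)$ in (4). Both variances vanish only if $\lambda_2=1$ and all CNs have the same degree. ∎

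For example, $\lambda(x)=(x+x^2)/2$ and $\rho(x)=x^5$ give $\kappa=5/36$.

**Corollary 4.4.** *An ensemble has good growth rate behavior if and only if $T>0$, or $\Phi$ has a first nonzero Taylor coefficient and it is negative. Suppose $r=p=2$ and $CV=1$. If some local code has a word of weight $3$, the behavior is bad. Otherwise $G(\alpha)=z_0^4\Delta\alpha^2+O(\alpha^{5/2})$, where, with $B_j^{(t)}=\sum_iB^{(t)}_{i,j}$,*
$$\Delta=C^4\sum_{I_v}\delta_t\Big(B_4^{(t)}-\tfrac12(B_2^{(t)})^2\Big)+\sum_{I_c}\delta_t\Big(A_4^{(t)}-\tfrac12(A_2^{(t)})^2\Big)+\tfrac12dC^2 .$$

*Proof.* Apply Theorem 4.1. When $CV=1$, use $x_0=1$, $G_1=0$ and $y_0=Cz_0$ in (3). ∎

### A. Discussion

For $r=p=2$, the condition $CV<1$ is stated in [1], [2] to be necessary and sufficient for good behavior. Corollary 4.4 shows that equality is an exception. The LDPC ensemble $\lambda(x)=(x+4x^4)/5$, $\rho(x)=x^5$ has $CV=1$, yet
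$$G(\alpha)=-\tfrac{182}{125}\alpha^2+O(\alpha^{5/2}).$$

The gap in Theorem 4.2 has a simple origin. A low-weight codeword prefers sockets with large $g$, and it joins them by paths of weight-2 local words. The average is dominated by rare graphs having an excess of such paths. The constant $Q$ sums this effect over all path lengths.

## V. Proof of the Main Results

### A. Expected number of codewords: proof of Theorem 4.1

The *profile* $\nu$ of a configuration records the fraction $\nu_t(w)$ of type-$t$ nodes that carry $w$. We consider only profiles with the same number $\beta(\nu)n$ of ones on both sides, and write $\alpha(\nu)n$ for the weight.

A configuration is valid with probability $1/\binom{dn}{\beta(\nu)n}$. So the expected number of codewords with profile $\nu$ is $e^{nS(\nu)+O(\log n)}$, where
$$S(\nu)=\sum_t\delta_tH(\nu_t)-d\,h(\beta(\nu)/d),$$
$H$ is entropy and $h$ is binary entropy. There are polynomially many profiles.

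For $x,y,z>0$, let $\mu_t(w)$ be the probability distribution proportional to $x^{i(w)}y^{|w|}$ at VNs and to $z^{|w|}$ at CNs. Put
$$\Psi_\alpha(x,y,z)=\sum_{I_v}\delta_t\log B^{(t)}(x,y)+\sum_{I_c}\delta_t\log A^{(t)}(z)-d\log(1+yz)-\alpha\log x .$$
Whenever $yz=\beta(\nu)/(d-\beta(\nu))$, expanding the relative entropies gives
$$S(\nu)=\Psi_{\alpha(\nu)}(x,y,z)-\sum_t\delta_tD(\nu_t\|\mu_t).\tag{5}$$

Maximize $S$ over real profiles of small weight $\alpha$. The constraints are linear, they force $\beta\asymp\alpha$, and they admit a strictly positive solution. Since entropy has infinite slope at zero, a maximizer is strictly positive. Lagrange multipliers then give $\nu=\mu$ and $yz=\beta/(d-\beta)$. Thus $(x,y,z)$ is a critical point of $\Psi_\alpha$, and the maximum is its critical value. These are the equations of [2].

The maximum equals $G(\alpha)$. Indeed, if the constraints on the numbers of nodes have an integer solution, they have one within $O(1)$ of the maximizing numbers, because the kernel of an integer matrix is spanned by integer vectors.

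Substitute $(x,y,z)=(\alpha^{-T/\psi}\hat x,\alpha^{1/\psi}\hat y,\alpha^{1/r}\hat z)$. The monomial of a word of order $a$ acquires the factor $\alpha^a$. If $N$ is a common denominator of $1/r$ and $T/\psi$, then
$$\Psi_\alpha=\frac T\psi\alpha\log\alpha+\alpha\hat\Psi(\hat x,\hat y,\hat z;\alpha^{1/N}),$$
where $\hat\Psi$ is analytic also at $\alpha^{1/N}=0$. There it equals
$$\hat\Psi_0=\hat y^\psi U(\hat x\hat y^T)+\frac{dC}r\hat z^r-d\hat y\hat z-\log\hat x .$$

The $\hat z$-equation for a critical point of $\hat\Psi_0$ is $\hat y=C\hat z^{r-1}$, and $\partial_{\hat z}^2\hat\Psi_0>0$. Eliminating $\hat z$ and putting $\zeta=\hat x\hat y^T$, $\upsilon=\hat y^\psi$ leaves
$$\upsilon\Big(U(\zeta)-\frac d\psi C^{-1/(r-1)}\Big)-\log\zeta+\frac T\psi\log\upsilon .$$
Its critical point equations are $\upsilon\zeta U'(\zeta)=1$ and (2). So $(x_0,y_0,z_0)$ is the only critical point, and its value is $G_1$. In the coordinates $(\log\zeta,\log\upsilon)$, the Hessian there has off-diagonal entries $1$, one positive diagonal entry, and other diagonal entry $-T/\psi$. It is therefore nonsingular.

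The scaled maximizers converge to this point as $\alpha\to0$. To see this, note that every node is nonzero with probability $O(\alpha)$ under $\mu$, so all enumerators equal $1+O(\alpha)$. From $\beta\asymp\alpha$ we get $\hat z\asymp1$, and then $\hat y\asymp1$. The VN monomials of order $1$ bound $\hat x$ above. If $\hat x\to0$, the weight would be $o(\alpha)$. Hence the scaled points stay in a compact subset of $(0,\infty)^3$, and every limit point is critical for $\hat\Psi_0$.

By the analytic implicit function theorem, the scaled maximizer and its critical value are analytic in $\alpha^{1/N}$. The first correction to $\hat\Psi_0$ is $\alpha^{\xi-1}$ times the polynomial in (3). The critical point moves by $O(\alpha^{\xi-1})$, which affects the value only at second order. This gives the coefficient $G_\xi$. For $\xi<2$, it is a nonempty sum of positive terms. ∎

### B. A weighted count of paths

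From now on $r=p=2$ and $CV>1$. The symbols $x,y,z,\mu,\beta$ refer to the maximizer at weight $\alpha$, and $b=\beta/d$. By Section V-A,
$$\mu_t(w)=b\,k(w)+O(\alpha^{3/2})\ \ (|w|=2),\qquad \mu_t(w)=O(\alpha^{|w|/2}),\qquad \tfrac12db^2Q=\kappa\alpha^2+O(\alpha^{5/2}).\tag{6}$$

Put $R=\lfloor c_0\log(1/\alpha)\rfloor$. The symbol $\Lambda$ denotes a bound of the form $K^R$, where $K$ depends only on the ensemble and may change between occurrences. Choose $c_0>0$ so small that each of the finitely many such bounds is at most $\alpha^{-1/8}$. Choose $c_1\in(0,1/8]$ with $\theta^{R/2}=O(\alpha^{c_1})$, and put $\varepsilon=\alpha^{2+c_1}$.

A *path* has distinct nodes and between $1$ and $R$ edges. Its *value* is the product of $g$ at its two terminal sockets and of $k(\sigma,\sigma')$ at each interior node, where $\sigma,\sigma'$ are the sockets it uses there. For a partial matching $M$ of sockets, let $X(M)$ be the sum of the values of the undirected paths in $M$. Write $X=X(\pi)$. Put
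$$a_{2j+1}=v_Vv_C\theta^j,\qquad a_{2j+2}=\tfrac12(\theta_Cv_V^2+\theta_Vv_C^2)\theta^j,\qquad Q_R=\sum_{l=1}^Ra_l .$$
Then $Q_R=Q+O(\theta^{R/2})$, so
$$\tfrac12db^2Q_R=\kappa\alpha^2+O(\varepsilon).\tag{7}$$

A transposition of two sockets changes $X(M)$ by at most $\Lambda$. We use the standard Azuma–Hoeffding bound: if $f$ is a function of independent uniform permutations on $m$ points in total, and a transposition changes $f$ by at most $L$, then
$$\log\mathbb Ee^{s(f-\mathbb Ef)}=O(s^2L^2m).\tag{8}$$

**Lemma 5.1.** *We have $\mathbb EX=O(\Lambda)$ and $\operatorname{Var}X=dnQ_R+O(\Lambda)$. If $|M|=O(\alpha n)$ and $s=O(\alpha)$, then*
$$\log\mathbb E[e^{sX}\mid M\subset\pi]=sX(M)+\tfrac12s^2dnQ_R+O(\Lambda\alpha^3n).$$

The proof is in Appendix A.

### C. Weighted number of codewords, and the upper bound

**Lemma 5.2.** *If $\alpha(\nu)\le\alpha$ and $S(\nu)\ge G(\alpha)-(\kappa+1)\alpha^2$, then*
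$$\nu_t(w)=b\,k(w)+O(\alpha^{5/4})\ \ (|w|=2),\qquad\nu_t(w)=O(\alpha^{3/2})\ \ (|w|\ge3).\tag{9}$$

*Proof.* Near $0$, $G'$ is bounded below by a positive constant, so $\alpha(\nu)=\alpha+O(\alpha^2)$. Choose $s\asymp1$ with $s^2yz=\beta(\nu)/(d-\beta(\nu))$.

The weight-2 terms of $\Psi_\alpha(x,y,z)$ sum to $\beta/2+O(\alpha^{3/2})$ on each side, while $dyz=\beta+O(\alpha^2)$. So the leading dependence on $s$ cancels, and
$$\Psi_{\alpha(\nu)}(x,sy,sz)=G(\alpha)+O(\alpha^{3/2}).$$
By (5), applied at $(x,sy,sz)$, the relative entropies are $O(\alpha^{3/2})$. They dominate the squared Hellinger distances. This gives (9) with $s^2b$ in place of $b$. Comparing weights then gives $s^2=1+O(\alpha^{1/4})$. ∎

Condition on the validity of a configuration $\omega$ satisfying (9), and write $\mathbb E_\omega$ for the conditional expectation. The edges carrying ones form a uniform bijection $M_\omega$ between the 1-sockets. Given $M_\omega$, the rest of $\pi$ is uniform.

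By (9), the following hold on each side up to $O(\alpha^{5/4}n)$:

- The number of 1-sockets is $bdn$.
- The sum of $g$ over the 1-sockets is $b\sum_\sigma(1+g(\sigma))g(\sigma)$, which is $bdn\,v_V$ or $bdn\,v_C$.
- The sum of $k$ over ordered pairs of 1-sockets is $bdn\,\theta_V$ or $bdn\,\theta_C$.

A potential path of $l$ edges on the 1-sockets is present with probability $(1+o(1))|M_\omega|^{-l}$. Multiplying the factors for its $l+1$ nodes gives
$$\mathbb E_\omega X(M_\omega)=bdnQ_R+O(\Lambda\alpha^{5/4}n).\tag{10}$$
Apply Lemma 5.1 given $M_\omega$, and then apply (8) to $M_\omega$, which has $O(\alpha n)$ edges. By (7) and (10),
$$\mathbb E_\omega e^{-bX}=\exp\{-\kappa\alpha^2n+O(\varepsilon n)\}.\tag{11}$$

The profiles of weight at most $\alpha$ that are not covered by Lemma 5.2 contribute at most $e^{n(G(\alpha)-\kappa\alpha^2)}$ codewords with high probability, by Markov's inequality. For the other profiles, apply Markov's inequality to their number of codewords multiplied by $e^{-bX}$, using (11). Since $X=o(n)$ in probability, with high probability
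$$\frac1n\log N_{\le\alpha n}\le G(\alpha)-\kappa\alpha^2+O(\varepsilon).\tag{12}$$

### D. Weighted number of pairs of codewords

Round the maximizer to an integer profile with equally many ones on both sides, changing each count by $O(1)$. Let $\Omega$ be the set of configurations with this profile. The rounding affects the estimates below only by polynomial factors. Let $Z_\gamma$ count the ordered pairs of valid configurations in $\Omega$ that have $\gamma n$ common edges carrying ones.

**Lemma 5.3.** *There are $c,K>0$ such that, for all $\gamma$,*
$$\frac1n\log\mathbb E[Z_\gamma e^{-2bX}]\le2G(\alpha)-2\kappa\alpha^2+O(\varepsilon)-c\max\{\gamma-K\alpha^2,0\}.$$

*Proof.* Condition on the validity of $\omega$ and $\omega'$. Suppose both are nonzero at exactly $m$ nodes, so that $\gamma n=O(m)$. Then $M=M_\omega\cup M_{\omega'}$ consists of three independent uniform bijections, on the sockets carrying $10$, $01$ and $11$. Also
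$$X(M)=X(M_\omega)+X(M_{\omega'})+O(\Lambda m).$$
Each of $M_\omega$ and $M_{\omega'}$ can be coupled to a uniform bijection using $O(\gamma n)$ transpositions. So (7), (8), (10) and Lemma 5.1 give
$$\mathbb E[e^{-2bX}\mid\omega,\omega'\text{ valid}]\le\exp\{-4\kappa\alpha^2n+O(\varepsilon n)+\Lambda\alpha m\}.\tag{13}$$

It remains to count valid pairs, with a factor $e^{\Lambda\alpha}$ for each node where both are nonzero. Choose $s,u,u'\ge0$ so that the edge frequencies of $00,10,01,11$ are in the ratio
$$1:s^2yz:s^2yz:uu'y^2z^2 .$$
A pair is valid with probability equal to the reciprocal of the corresponding multinomial coefficient. To bound the number of pairs, evaluate their generating function at $x$ for input bits, at $sy$ and $uy^2$ for VN sockets with one and two ones, and at $sz$ and $u'z^2$ for CN sockets with one and two ones. The exponent of the expected weighted count is then at most $o(1)$ plus
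$$2G(\alpha)+\sum_t\delta_t\log\sum_{w,w'}\mu_t(w)\mu_t(w')s^{|w\triangle w'|}u_t^{|w\cap w'|}e^{\Lambda\alpha\mathbf 1_{w\ne0,\,w'\ne0}}-d\log\frac{1+2s^2yz+uu'y^2z^2}{(1+yz)^2}.\tag{14}$$
Here $u_t=u$ at VNs, $u_t=u'$ at CNs, and $0^0=1$.

Only the product $uu'$ is prescribed. Write $u=1+\eta$ and $u'=1+\eta'$, and take
$$\eta=\frac{v_C+\theta_Cv_V}{1-\theta}+a\tau,\qquad\eta'=\frac{v_V+\theta_Vv_C}{1-\theta}+\frac\tau a,\qquad a=(\theta_C/\theta_V)^{1/4}.$$
As $\tau$ increases through the range where $u,u'\ge0$, the product runs from $0$ to $\infty$. So a suitable $\tau$ exists.

Put $\vartheta=\alpha^2(1+\tau^2)$. Since $uu'\asymp\gamma/\alpha^2$ and $\gamma\le\beta$, we have
$$\vartheta\asymp\alpha^2+\gamma=O(\alpha),\qquad s^2-1=O(\vartheta/\alpha),\qquad\alpha(1+u+u')=O(\sqrt\vartheta).$$

Bound each node logarithm in (14) by its argument minus $1$. The factor $e^{\Lambda\alpha}$ contributes $O(\Lambda\alpha\vartheta)$. By (6), the other VN contributions are as follows, up to $O(\sqrt\alpha\,\vartheta)$.

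- Pairs with exactly one zero word give $(s^2-1)\beta$.
- Equal words of weight $2$ give $\frac12db^2\theta_V(u^2-1)$.
- Distinct intersecting words of weight $2$ give $db^2(1+v_V-\theta_V)(u-1)$.
- Disjoint nonzero words give $O(\alpha^2|s^2-1|)$, which is within the error.
- Every other nonzero pair gives $O(\alpha^{|w\triangle w'|/2}\vartheta^{|w\cap w'|/2})$. This is within the error, because $w\triangle w'$ is a local codeword and cannot have weight $1$.

The CN contributions have the same form, with $u',v_C,\theta_C$. The last term of (14) equals $-2(s^2-1)\beta-db^2(uu'-1)+O(\alpha\vartheta)$. The terms in $s$ cancel, and (14) is at most
$$2G(\alpha)+db^2\Big(\tfrac12\theta_V\eta^2+\tfrac12\theta_C\eta'^2-\eta\eta'+v_V\eta+v_C\eta'\Big)+O(\sqrt\alpha\,\vartheta).$$
The quadratic in parentheses is stationary at $\tau=0$, and equals $Q-(1-\sqrt\theta)\tau^2$. Since $\theta<1$, (14) is at most
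$$2G(\alpha)+2\kappa\alpha^2+O(\alpha^{5/2})-c'\alpha^2\tau^2$$
for some $c'>0$. Combine this with (13) and $\gamma=O(\alpha^2+\alpha^2\tau^2)$. ∎

### E. Repair of nearly valid configurations

Call two sockets of a node equivalent if they are equal or form a local codeword. By linearity, this is an equivalence relation. Let $\Gamma(\pi)$ be the multigraph whose vertices are the equivalence classes and whose edges are those of $\pi$. A graph of this kind is used by Andriyanova and Tillich [14]. For an edge set $J$, let $\partial J$ be the set of classes of odd degree in $J$.

**Lemma 5.4.** *There are $c_2,c_3,K>0$ with the following property. Call a component of $\Gamma(\pi)$ large if it has at least $c_2n$ edges. For each sufficiently large fixed $\ell$, with high probability:*

1. *The components that are not large but have more than $\ell$ edges contain at most $Ke^{-c_3\ell}n$ edges in total.*
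2. *Every set $\mathcal T$ of vertices of large components, with an even number in each, equals $\partial J$ for some $J$ with $|J|\le2\ell|\mathcal T|+Ke^{-c_3\ell}n$.*

The proof is in Appendix B. Fix $\ell\asymp\log(1/\alpha)$ with $Ke^{-c_3\ell}\le\alpha^3$, and put $\varepsilon_1=\alpha\sqrt\varepsilon=\alpha^{2+c_1/2}$. Call the components in item 1 *medium*, and those with at most $\ell$ edges *tiny*.

For a valid $\omega\in\Omega$, call a node *heavy* if its word has weight at least $3$. The edges of $M_\omega$ split into *chains*: maximal trails, possibly closed, that continue through nodes whose word has weight $2$. A chain is *short* if it has at most $\ell$ edges. Short chains connect the heavy nodes into *clusters*. Call $\omega$ *tame* if at most $\varepsilon_1n$ heavy nodes lie in clusters of size at least $3$.

There are $O(\alpha^{3/2}n)$ 1-sockets at heavy nodes. When $M_\omega$ is revealed along a short chain, each step reaches one of them with probability $O(\sqrt\alpha)$. So the expected number of triples of heavy nodes joined by two short chains is $O(\alpha^{5/2}\ell^2n)$. By Markov's inequality, conditionally on its validity, $\omega$ is tame with probability at least $3/4$.

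**Lemma 5.5.** *Suppose $\pi$ satisfies Lemma 5.4. Let $\omega\in\Omega$ be valid and tame for another graph $\pi^*$, and suppose that $O(\varepsilon_1n)$ edges of $M_\omega\subset\pi^*$ are missing from $\pi$. Then some codeword of $\pi$ differs from $\omega$ on $O(\varepsilon_1\ell n)$ VN sockets.*

*Proof.* Call a chain *damaged* if it has a missing edge or a socket in a medium component. There are $O(\varepsilon_1n)$ damaged chains. An undamaged chain is a trail in $\Gamma(\pi)$. It either lies in a large component, or lies in a tiny component and is short.

Let $\mathcal U$ be the union of the clusters that have size at least $3$ or contain an end of a damaged chain. Then $|\mathcal U|=O(\varepsilon_1n)$.

Let $\mathcal T_0$ be the set of classes, at heavy nodes outside $\mathcal U$, that contain an odd number of 1-sockets. Its parities in the large components form a binary vector of length at most $d/c_2$. This vector is the sum of the vectors contributed by the clusters outside $\mathcal U$, so it is a sum of at most $d/c_2$ of them. Move those clusters into $\mathcal U$. Now $\mathcal T_0$ meets every large component evenly.

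Let $J_0$ consist of the edges of $M_\omega\cap\pi$ in large components, together with the undamaged chains in tiny components that have no end in $\mathcal U$. The two ends of a short chain belong to the same cluster. Hence $\partial J_0$ and $\mathcal T_0$ agree outside the large components. Inside them, they differ only at nodes of $\mathcal U$ and at sockets of missing edges.

Lemma 5.4 therefore gives $J_1$ with $\partial J_1=\partial J_0\triangle\mathcal T_0$ and $|J_1|=O(\varepsilon_1\ell n)$. Put $J=J_0\triangle J_1$, so that $\partial J=\mathcal T_0$. At each node, $J$ has the same class parities as either the zero word or the word of $\omega$. An even subset of a class is a local codeword. Thus $J$ is a codeword of $\pi$.

Finally, each edge of $M_\omega\setminus J_0$ is missing, or lies in a medium component, or lies on a short chain ending in $\mathcal U$, or belongs to a damaged chain and lies in a tiny component. The missing edges cut the damaged chains into $O(\varepsilon_1n)$ trails, and a trail in a tiny component has at most $\ell$ edges. So $|M_\omega\setminus J_0|=O(\varepsilon_1\ell n)$. ∎

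### F. Growth rate of a typical code: proof of Theorem 4.2

Let $Z$ count the valid tame configurations in $\Omega$, and put $Y=Ze^{-bX}$. Conditionally on the validity of $\omega$, with probability at least $1/2$ it is tame and $X(M_\omega)$ is within $o(n)$ of its mean. Both properties depend only on $M_\omega$. So (10) and Lemma 5.1 give
$$\mathbb EY\ge\exp\{n(G(\alpha)-\kappa\alpha^2-O(\varepsilon))\}.$$
By Lemma 5.3 and the Paley–Zygmund inequality,
$$\Pr(Y\ge\tfrac12\mathbb EY)\ge e^{-O(\varepsilon n)}.\tag{15}$$

For a sufficiently large constant $K$, each of the following events has probability negligible compared with the right side of (15).

- $\sum_{\gamma>K\alpha^2}Z_\gamma e^{-2bX}>(\mathbb EY)^2/n^2$. This follows from Lemma 5.3 and Markov's inequality.
- $bX<-K\varepsilon_1n$. Lemma 5.1, with $M=\emptyset$ and $s=-b\sqrt\varepsilon/\alpha$, bounds its probability by $e^{-K\varepsilon n+O(\varepsilon n)}$.

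Remove both from the event in (15), and call the remainder $\mathcal A$. Then $\Pr(\mathcal A)\ge e^{-O(\varepsilon n)}$.

For $\pi^*\in\mathcal A$, let $f_\sigma$ be the fraction of its $Z$ tame codewords that carry a one on the VN socket $\sigma$. The sum $\sum f_\sigma^2$ is the mean overlap of two such codewords. Thus, on $\mathcal A$,
$$Z\ge\exp\{n(G(\alpha)-\kappa\alpha^2-O(\varepsilon_1))\},\qquad\sum_\sigma f_\sigma^2=O(\alpha^2n).\tag{16}$$

Talagrand's inequality for permutations [13, Theorem 5.1] states that, for every nonempty set $\mathcal B$ of permutations,
$$\mathbb E\,e^{d_T(\pi,\mathcal B)^2/16}\le\frac1{\Pr(\mathcal B)},\qquad d_T(\pi,\mathcal B)=\sup_{f\ge0,\ \|f\|_2\le1}\ \min_{\pi'\in\mathcal B}\sum_{\sigma:\,\pi(\sigma)\ne\pi'(\sigma)}f_\sigma .$$
Let $\mathcal B$ be any set of graphs satisfying Lemma 5.4, with $\Pr(\mathcal B)\ge e^{-\varepsilon n}$. Then some $\pi^*\in\mathcal A$ has $d_T(\pi^*,\mathcal B)^2=O(\varepsilon n)$. By (16), some $\pi\in\mathcal B$ satisfies
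$$\sum_{\sigma:\,\pi(\sigma)\ne\pi^*(\sigma)}f_\sigma=O(\sqrt{\varepsilon n}\cdot\alpha\sqrt n)=O(\varepsilon_1n).$$

At least $Z/2$ tame codewords of $\pi^*$ therefore meet the hypothesis of Lemma 5.5. Their repairs have weight at most $\alpha n+O(\varepsilon_1\ell n)$. A codeword of $\pi^*$ is determined by its VN sockets. So the number of preimages of a repaired word is at most the volume of a Hamming ball of radius $O(\varepsilon_1\ell n)$, which is $e^{O(\varepsilon_1\ell^2n)}$. Hence, for a constant $K$ independent of $\mathcal B$, the graph $\pi$ satisfies
$$\frac1n\log N_{\le(\alpha+K\varepsilon_1\ell)n}\ge G(\alpha)-\kappa\alpha^2-K\varepsilon_1\ell^2.\tag{17}$$

It follows that the graphs satisfying Lemma 5.4 but violating (17) have probability less than $e^{-\varepsilon n}$. So (17) holds with high probability. Apply it with $\alpha$ decreased by $O(\varepsilon_1\ell)$, and use that $G'$ is bounded near $0$. Together with (12), this proves the theorem with $c=c_1/4$. ∎

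## VI. Conclusion

The average growth rate of every D-GLDPC ensemble has a convergent expansion at small weights. Beyond the stability boundary, almost every code follows this expansion below order $\alpha^2$, and falls short of it by the explicit term $\kappa\alpha^2$.

Two questions are not settled here. Theorem 4.2 confines $n^{-1}\log N_{\le\alpha n}$ to an interval of length $O(\alpha^{2+c})$, but does not prove convergence at fixed $\alpha$. It also leaves out typical codes on the boundary $CV=1$, where $\theta=1$.

## Appendix A. Proof of Lemma 5.1

*Mean.* Let $u=dn-|M|$. A potential path compatible with $M$, having $j$ edges outside $M$, is present with probability $1/(u(u-1)\cdots(u-j+1))$.

If $j\ge1$, those edges cut the path into $j+1$ segments. Apart from a total factor $\Lambda$, each inner segment has $O(n)$ choices. Each outer segment contributes $O(\alpha n)$: either it contains an edge of $M$, or it is a single free socket, and $g$ sums to $O(\alpha n)$ over the admissible free sockets. Requiring the two terminal nodes to be distinct changes their joint sum by $O(n)$. Therefore
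$$F(M):=\mathbb E[X\mid M\subset\pi]=X(M)+O(\Lambda\alpha^2n).\tag{18}$$
When $M$ is empty, each single terminal sum is $O(R)$, and the same count gives $\mathbb EX=O(\Lambda)$.

*Variance.* Expand $\mathbb EX^2$ over pairs of paths. Identical paths of length $l$ contribute $dna_l+O(\Lambda)$, by the definitions of $v_V,v_C,\theta_V,\theta_C$. All other pairs contribute $O(\Lambda)$, for the following reasons.

- A connected union containing a cycle has $O(\Lambda)$ expected copies.
- If the union of two distinct paths is a tree, some leaf edge belongs to only one of them. Summing $g$ over its terminal socket gives $O(R)$ in place of $O(n)$.
- For node-disjoint paths, the four terminal factors are summed over distinct nodes. By inclusion–exclusion, this gives $O(\Lambda n^2)$ in place of $O(n^4)$.

*Exponential moment.* Complete $M$ by successively adding uniformly random pairs of free sockets. Write $M_j$ for the matching with $j$ edges. Then $F(M_j)$ is a martingale with increments at most $\Lambda$. Let $W(M_j)$ be the conditional variance of its next increment.

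We claim that, for a transposition $\phi$ of two sockets on one side,
$$|W(\phi M_j)-W(M_j)|\le\Lambda/(dn-j).\tag{19}$$
The increment on adding $(\sigma,\sigma')$ is $\mathbb E[X(\pi')-X(\pi)]$. Here $\pi$ is a uniform completion of $M_j$, and $\pi'$ is obtained from it by the transposition that creates this edge. The corresponding increment for $\phi M_j$ has $X\circ\phi$ in place of $X$.

The function $X\circ\phi-X$ is bounded by $\Lambda$, and is determined by at most $\Lambda$ edges near the two sockets of $\phi$. It takes the same value at $\pi$ and $\pi'$ unless $\sigma$ or $\sigma'$ lies on one of those edges. That event has probability at most $\Lambda/(dn-j)$. This proves (19).

Let $W_*$ be the sum of $W(M_j)$ over $|M|\le j\le(d-\alpha)n$. The exposure is determined by two uniform orderings of the free sockets. By (19), a transposition in either ordering changes $W_*$ by at most $\Lambda\log(d/\alpha)$, which is again of the form $\Lambda$.

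The exposure starting from $M$ can be coupled to the unconditioned one using $2|M|$ transpositions. The $O(\alpha n)$ omitted terms are each at most $\Lambda$. Hence $\mathbb E[W_*\mid M\subset\pi]=\operatorname{Var}X+O(\Lambda\alpha n)$.

Divide $e^{s(X-F(M))}$ by the product of the conditional moment generating functions of the increments, and call the result $L$. Conditionally on $M$, we have $\mathbb EL=1$ and $\mathbb EL^2\le e^{\Lambda\alpha^2n}$. By Taylor expansion,
$$e^{s(X-F(M))}=L\exp\{\tfrac12s^2W_*+O(\Lambda\alpha^3n)\},\qquad s^2W_*\le\Lambda\alpha^2n .$$
By (8), $W_*$ deviates from its mean by more than $\Lambda_1\alpha n$ with probability at most $2\exp(-\Lambda_1^2\alpha^2n/\Lambda)$. Take $\Lambda_1=K^R$ with $K$ sufficiently large. By Cauchy–Schwarz, this event contributes at most $e^{-\alpha^2n}$ to the expectations of both $L$ and $Le^{s^2W_*/2}$. Thus
$$\log\mathbb E[e^{sX}\mid M\subset\pi]=sF(M)+\tfrac12s^2\operatorname{Var}X+O(\Lambda\alpha^3n).$$
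Now apply (18) and the variance formula. ∎

## Appendix B. Proof of Lemma 5.4

We use a breadth-first exploration of the kind introduced by Karp [15], keeping a queue of the unpaired sockets at discovered vertices. One step reveals the partner of the oldest socket in the queue.

A uniform VN socket has on average $V$ other sockets in its class, and a uniform CN socket has on average $C$. Since $CV>1$, we can give VN and CN sockets positive masses $m_V,m_C$ with $Cm_C>m_V$ and $Vm_V>m_C$. For small $c_2$, each of the first $c_2n$ steps then increases the mass of the queue in conditional mean by at least a positive constant. The increments are bounded.

By Azuma's inequality, there is $c'>0$ such that the following holds for each $1\le j\le c_2n$, except with probability $O(e^{-c'j})$. If the exploration lasts $j$ steps, then the queue has length at least $c't$ at every time $t\in[j,c_2n]$.

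Let $t_j$ be the number of edges with an endpoint at distance less than $j$ from the starting vertex. Since $\Gamma$ is bipartite, $t_{j+1}-t_j$ is the queue length at time $t_j$. If the component has at least $j$ edges, then $t_j\ge j$. Outside the exceptional event it follows that
$$t_{2j}\ge\min\{e^{cj},c_2n\},\qquad c=\log(1+c').\tag{20}$$

Let $n_j$ count the vertices that violate (20) and lie in components with at least $j$ edges. Then $\mathbb En_j=O(e^{-cj}n)$. For fixed $j$, a transposition changes $n_j$ by a bounded amount, so $n_j/n$ concentrates by (8). Use this for $j$ below a large constant, and use Markov's inequality for the remaining sum. Letting the constant grow shows that, with high probability,
$$\sum_{\ell\le j\le c_2n}(j+1)n_j\le e^{-c\ell/2}n,\qquad n_{j_*}=0\quad\text{for }j_*=\lceil(2/c)\log n\rceil .$$

In a component with exactly $j$ edges, where $\ell<j<c_2n$, every vertex is counted by $n_j$. Degrees are bounded, so item 1 follows with $c_3=c/2$.

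For item 2, proceed in stages $j=\ell,\dots,j_*$. At stage $j$, repeatedly remove two points of $\mathcal T$ at distance at most $4j$, and record a shortest path between them. The points that remain have disjoint neighborhoods of radius $2j$. By (20), at most
$$n_j+dne^{-cj}+d/c_2$$
points remain. The recorded paths therefore have total length at most $2\ell|\mathcal T|+O(e^{-c\ell/2}n)$, and $O(1)$ points remain at the end.

Since $n_{j_*}=0$, a shortest path in a large component contains at most $d/c_2$ vertices at mutual distances greater than $4j_*$. So each large component has diameter $O(\log n)$. Pair the remaining points within their components by shortest paths, and let $J$ be the sum of all the paths modulo $2$. ∎
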